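# The strange formula in every degree for arbitrary colour Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved the Freudenthal–de Vries formula $24(\rho,\rho)=\dim_\epsilon\mathfrak g$ for basic colour Lie algebras with non-degenerate Killing form in characteristic zero. We extend it to invariants of every degree and to every finite-dimensional colour Lie algebra, with no bilinear form. This follows from a stronger theorem: the Duflo map intertwines restriction of invariants with the Harish-Chandra projection. In degree two we also prove Kac's very strange formula for all quadratic colour Lie algebras, in every characteristic other than 2 and 3.

## 1. Introduction

### Known results

The strange formula $(\rho,\rho)=\dim\mathfrak g/24$ for the Killing form of a simple complex Lie algebra is due to Freudenthal and de Vries [FdV]. The strongest extensions that I know are the following.

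* Meyer [M, Theorem 1] proves it for colour Lie algebras in characteristic 0. He assumes a non-degenerate Killing form, a diagonalisable self-centralising Cartan subalgebra, and one-dimensional root spaces.
* Kac, Möseneder Frajria and Papi [KMP] prove the strange formula and its twisted version, Kac's very strange formula. They treat complex quadratic Lie superalgebras on which the even part acts completely reducibly, with an indecomposable elliptic automorphism.
* Schmidt and Wernli [SW], extending Meinrenken [Me], compute the square of the cubic Dirac operator of a $\mathbb Z$-graded complex quadratic colour Lie algebra. Their constant is the left side of (4) below in the untwisted case. In view of Meyer's square formula, I regard that case of (4) over $\mathbb C$ as known.
* Alekseev and Meinrenken [AM1, Theorem E] prove that the Duflo map is compatible with the Harish-Chandra projection for ordinary quadratic Lie algebras. Their method needs the bilinear form. For ordinary Lie algebras, results on infinitesimal characters go back to Duflo's orbit method [D].

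For Lie superalgebras the Duflo map is known to be multiplicative on invariants [Ko]; see also [AS]. We do not use this fact.

### Notation

Fix a field $k$, an abelian group $\Gamma$ and a commutation factor $\epsilon$. All colour Lie algebras are finite-dimensional. We write $\operatorname{str}$, $\operatorname{sdim}$, $S$, $U$ for Meyer's $Tr_\epsilon$, $\dim_\epsilon$, $S_\epsilon$, $U_\epsilon$. Put $\chi_V(x)=\operatorname{str}_V(\operatorname{ad}x)$ whenever $\operatorname{ad}x$ preserves $V$. Except in Theorem C and its proof, $\operatorname{char}k=0$.

Let $\mathcal O(\mathfrak g)$ be the algebra of formal functions at $0\in\mathfrak g$. It is paired with $S(\mathfrak g)$ by $\langle P,F\rangle=(\partial_PF)(0)$. Thus $\langle P,e^\lambda\rangle=P(\lambda)$ for $\lambda\in\mathfrak g^*$ of $\Gamma$-degree 0. For $F$ of $\Gamma$-degree 0, define $F\cdot P$ by $\langle F\cdot P,G\rangle=\langle P,FG\rangle$.

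Let $\operatorname{sym}:S(\mathfrak g)\to U(\mathfrak g)$ be symmetrisation, and let $w_n(X)=\operatorname{str}_{\mathfrak g}(\operatorname{ad}X)^n$. Explicitly, $\langle P,w_n\rangle=n!\operatorname{str}_{\mathfrak g}\operatorname{ad}(\operatorname{sym}P)$ for $P\in S^n(\mathfrak g)$. Put
$$\psi(z)=\log\frac{\sinh(z/2)}{z/2},\qquad L_V(X)=\operatorname{str}_V\psi(\operatorname{ad}X),$$
$$J_{\mathfrak g}=e^{L_{\mathfrak g}/2}=\exp\Big(\frac{w_2}{48}-\frac{w_4}{5760}+\cdots\Big),\qquad \operatorname{Duf}_{\mathfrak g}P=\operatorname{sym}(J_{\mathfrak g}\cdot P).$$

Let $\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g^n$ be a grading of the algebra by $\Gamma$-graded subspaces. Set
$$\mathfrak l=\mathfrak g^0,\qquad \mathfrak n_\pm=\bigoplus_{\pm n>0}\mathfrak g^n,\qquad \chi_\pm=\chi_{\mathfrak n_\pm}\in\mathfrak l^*,\qquad \rho=\tfrac12\chi_+ .$$
Elements of $\mathfrak l^*$ are extended by zero on $\mathfrak n_\pm$. Let $P\mapsto P_{\mathfrak l}$ be the algebra map $S(\mathfrak g)\to S(\mathfrak l)$ that kills $\mathfrak n_\pm$. Let $\kappa:U(\mathfrak g)\to U(\mathfrak l)$ be the Harish-Chandra projection, with kernel $\mathfrak n_-U(\mathfrak g)+U(\mathfrak g)\mathfrak n_+$.

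**Root gradings.** After extending scalars, every $\mathfrak g$ has gradings of the following kind. Take a split Cartan subalgebra $\mathfrak h$ of the ordinary Lie algebra $\mathfrak g_0$ of $\Gamma$-degree 0. Decompose $\mathfrak g$ into generalised weight spaces $\mathfrak g^{(\alpha)}$, with set of non-zero weights $\Delta$. Grade $\mathfrak g$ by a homomorphism $\mathbb Z\Delta\to\mathbb Z$ that vanishes on no root.

Then $\mathfrak l=\mathfrak g^{(0)}$, $\mathfrak l\cap\mathfrak g_0=\mathfrak h$, and
$$\rho|_{\mathfrak h}=\tfrac12\sum_{\alpha>0}(\operatorname{sdim}\mathfrak g^{(\alpha)})\,\alpha$$
is the Weyl vector. We record three facts about root gradings.

* Always $\chi_{\mathfrak l}=0$. Indeed, $\mathfrak h$ acts nilpotently on $\mathfrak l$, and operators of non-zero $\Gamma$-degree have trace zero.
* For a Lie superalgebra, $\mathfrak l$ is nilpotent. This is Engel's theorem, since $(\operatorname{ad}x)^2=\frac12\operatorname{ad}[x,x]$ for odd $x$.
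* For Meyer's basic algebras, $\mathfrak l=\mathfrak h$ is abelian. By Gordan's theorem of the alternative, each of his positive systems comes from a root grading.

### Results

**Theorem A.** *Let $\mathfrak g$ be any $\mathbb Z$-graded colour Lie algebra in characteristic 0, and let $P\in S(\mathfrak g)^{\mathfrak g}$. If $\chi_{\mathfrak l}=0$, and in particular for every root grading, then*
$$\kappa(\operatorname{Duf}_{\mathfrak g}P)=\operatorname{Duf}_{\mathfrak l}(e^\rho\cdot P_{\mathfrak l}).\tag{1}$$
*For an arbitrary grading, (1) holds modulo $[\mathfrak l,U(\mathfrak l)]$.*

**Corollary B (the strange formula in every degree).** *For every $\mathbb Z$-graded colour Lie algebra in characteristic 0 and every $P\in S(\mathfrak g)^{\mathfrak g}$,*
$$\langle P_{\mathfrak l},e^\rho J_{\mathfrak l}\rangle=\langle P,J_{\mathfrak g}\rangle.\tag{2}$$
*Suppose $\mathfrak l$ is nilpotent, as it is for a root grading of any Lie superalgebra or of any basic colour Lie algebra. Then*
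$$P(\rho)=\langle P,J_{\mathfrak g}\rangle.\tag{3}$$
*If moreover the grading is a root grading, then $\operatorname{Duf}_{\mathfrak g}P$ acts by $P(\lambda+\rho)$ on any vector that is killed by $\mathfrak n_+$ and on which $\mathfrak l$ acts by a character $\lambda$.*

In degree 2, formula (3) reads $24P(\rho)=\operatorname{str}_{\mathfrak g}\operatorname{ad}(\operatorname{sym}P)$. For the Casimir tensor of a non-degenerate Killing form, the right side is $\operatorname{sdim}\mathfrak g$. For basic $\mathfrak g$ this is Meyer's theorem. In odd degrees (3) gives $P(\rho)=0$, and in degree 4 it gives
$$P(\rho)=\Big\langle P,\frac{w_2^2}{4608}-\frac{w_4}{5760}\Big\rangle .$$

The factor $J_{\mathfrak l}$ in (2) cannot be dropped for general colour algebras. For example, take $\mathfrak{so}_3$ with its $\mathbb Z_2^2$-grading by the coordinate axes and $\epsilon=1$. Then $\mathfrak h=0$ and $\rho=0$, but $\operatorname{sdim}\mathfrak g=3$.

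The second theorem allows a twist and positive characteristic. Let $E\subset\mathbb R$ be a subring with a ring homomorphism $E\to k$. Examples are $\mathbb R\to\mathbb C$, and $\mathbb Z[1/m]\to k$ when $m$ is invertible in $k$. Put $\Lambda=(E/\mathbb Z)\times\mathbb Z$, and write its elements as $(j,n)$ with $0\le j<1$.

**Theorem C (the very strange formula).** *Let $\operatorname{char}k\ne2,3$. Let $\mathfrak g=\bigoplus_{a\in\Lambda}\mathfrak g^a$ be a $\Lambda$-graded quadratic colour Lie algebra with $(\mathfrak g^a,\mathfrak g^b)=0$ for $a+b\neq0$. Put $\mathfrak l=\mathfrak g^{(0,0)}$, $\mathfrak g(j)=\bigoplus_n\mathfrak g^{(j,n)}$, and*
$$\hat\rho=\frac12\sum_{n>0}\chi_{\mathfrak g^{(0,n)}}+\frac12\sum_{0<j<1}\Big(\frac12-j\Big)\chi_{\mathfrak g(j)}\in\mathfrak l^*.$$
*Let $\Omega_{\mathfrak g}$ and $\Omega_{\mathfrak l}$ be the Casimir operators of the adjoint representations. Then*
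$$(\hat\rho,\hat\rho)+\frac1{24}\operatorname{str}_{\mathfrak l}\Omega_{\mathfrak l}
=\frac1{24}\operatorname{str}_{\mathfrak g}\Omega_{\mathfrak g}-\frac14\sum_jj(1-j)\operatorname{str}_{\mathfrak g(j)}\Omega_{\mathfrak g}.\tag{4}$$

For example, let $\sigma$ be an isometric automorphism of any complex quadratic Lie superalgebra, diagonalisable with eigenvalues $e^{2\pi ij}$. Refine its eigenspaces by the generalised weights of a Cartan subalgebra of $\mathfrak g_0^\sigma$, as for root gradings. Then $\mathfrak l$ is nilpotent, so $\operatorname{str}_{\mathfrak l}\Omega_{\mathfrak l}=0$. This gives the very strange formula of [KMP] without reductivity or indecomposability.

**What is new.** To my knowledge, Theorem A and Corollary B are new for Lie superalgebras and colour Lie algebras in this generality. They hold in all degrees and need no invariant form, no reductivity and no condition on root spaces. Theorem C is new in its twisted form beyond the class of [KMP], and for general quadratic algebras in positive characteristic.

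The only deep input is the Kashiwara–Vergne theorem, used for Theorem A. We follow the deformation method of [KV]. The additional steps are to correct its vector field so that it is tangent to $\mathfrak n_-\times(\mathfrak l\oplus\mathfrak n_+)$, and then to compare a grading with its opposite.

## 2. Preliminaries for Theorem A

### 2.1 Reduction to superalgebras

We use Scheunert's twist [S]. We may assume that $\Gamma$ is finitely generated, so it is a direct sum of cyclic groups with generators $\gamma_i$. Define parity by $(-1)^{\bar a}=\epsilon(a,a)$. The bicharacter $\delta(a,b)=(-1)^{\bar a\bar b}\epsilon(a,b)$ satisfies $\delta(a,a)=1$.

Define a bicharacter $s$ by $s(\gamma_i,\gamma_j)=\delta(\gamma_i,\gamma_j)$ for $i<j$, and $s(\gamma_i,\gamma_j)=1$ otherwise. Then $\delta(a,b)=s(a,b)/s(b,a)$. Consider the functor that remembers only parity, equipped with the maps $v\otimes w\mapsto s(|v|,|w|)\,v\otimes w$. It is an exact, faithful, symmetric monoidal functor to super vector spaces.

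Such a functor preserves duals, traces, invariants, $S$, $U$, $\operatorname{sym}$ and $\kappa$. It therefore suffices to prove Theorem A for Lie superalgebras.

We use the usual even rules. The letters $x,y,X$ denote even points with coefficients in a supercommutative algebra, and formal maps are even. The supertrace of even operators is then cyclic without signs, and $\log\operatorname{Ber}=\operatorname{str}\log$. A vector field $v$ has directional derivative $\partial_v$ and divergence $\operatorname{div}v=\operatorname{str}(dv)$.

### 2.2 Integration by parts

**Lemma 1.** *Let $P\in S(\mathfrak g)^{\mathfrak g}$ and $F\in\mathcal O(\mathfrak g)$.*

*(a) If $c:\mathfrak g\to\mathfrak g$ is a formal map and $v(X)=[X,c(X)]$, then*
$$\big\langle P,\ \partial_vF+(\operatorname{div}v+\chi_{\mathfrak g}(c))F\big\rangle=0 .$$

*(b) We have $\langle P,\chi_{\mathfrak g}F\rangle=0$.*

*(c) If $F$ is $\mathfrak l$-invariant and $c:\mathfrak g\to\mathfrak l$ is $\mathfrak l$-equivariant, then $\langle P,\chi_{\mathfrak l}(c)F\rangle=0$.*

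*Proof.* (a) Write $Fc=\sum F_ie_i$ in a homogeneous basis of $\mathfrak g$. Then $Fv=\sum F_iv_i$, where $v_i$ is the linear vector field $-\operatorname{ad}e_i$. Its divergence is $-\chi_{\mathfrak g}(e_i)$. By the Leibniz rule,
$$\partial_vF+F\operatorname{div}v=\operatorname{div}(Fv)=\sum_i\pm\,\partial_{v_i}F_i-F\chi_{\mathfrak g}(c).$$
Invariance of $P$ says that $P$ kills each $\partial_{v_i}F_i$.

(b) Take $c(X)=X$ in (a), so that $v=0$.

(c) The element $\langle P,Fc\rangle\in\mathfrak l$ is $\mathfrak l$-invariant, hence central. So $\chi_{\mathfrak l}$ vanishes on it. ∎

### 2.3 The Kashiwara–Vergne theorem

For a Lie series $R(x,y)$, let $\partial_xR$ and $\partial_yR$ be its partial differentials, viewed as operators on $\mathfrak g$. Equivariance of $R$ gives
$$\partial_xR\circ\operatorname{ad}x+\partial_yR\circ\operatorname{ad}y=\operatorname{ad}R.\tag{5}$$
Put $Z=\log(e^xe^y)$ and $b(z)=z/(e^z-1)$.

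**Theorem** (conjectured in [KV], proved in [AM2]; see also [AT]). *There are real Lie series $A(x,y)$ and $B(x,y)$ such that*
$$x+y-\log(e^ye^x)=(1-e^{-\operatorname{ad}x})A+(e^{\operatorname{ad}y}-1)B,\tag{KV1}$$
*and such that, in every finite-dimensional real Lie algebra,*
$$\operatorname{tr}(\operatorname{ad}x\circ\partial_xA+\operatorname{ad}y\circ\partial_yB)=\tfrac12\operatorname{tr}\big(b(\operatorname{ad}x)+b(\operatorname{ad}y)-b(\operatorname{ad}Z)-1\big).\tag{KV2}$$

These are the signs of [KV]; the arXiv version of [AM2] prints the left side of (KV2) with the opposite sign. As a check, $A=\frac y4+\frac{[x,y]}{24}$ and $B=-\frac x4-\frac{[x,y]}{24}$ solve (KV1) through degree 3. For this pair, both sides of (KV2) begin with $-\frac1{12}\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y)$.

The theorem carries over to Lie superalgebras over $k$, as follows. Equation (KV2) has the form $\operatorname{tr}r(\operatorname{ad}x,\operatorname{ad}y)=0$ for a universal associative series $r$. Apply it to $x,y\in\mathfrak{gl}_N$, first inside $\mathfrak{gl}_N\ltimes\mathbb R^N$ and then inside $\mathfrak{gl}_N$, and subtract. This gives $\operatorname{tr}r(x,y)=0$ for all matrices $x,y$.

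Traces of distinct cyclic words of a given length are linearly independent for large $N$. So each homogeneous part of $r$ is a sum of commutators, and (KV2) also holds for supertraces. This condition and (KV1) are linear equations for $(A,B)$ with rational coefficients. Applying a $\mathbb Q$-linear projection $\mathbb R\to\mathbb Q$ to the coefficients gives a rational solution. We fix one.

For a Lie series $R$, write $R_t(x,y)=t^{-1}R(tx,ty)$. Its coefficients are polynomials in $t$. As in [KV], we have
$$\partial_tZ_t=\partial_xZ_t([x,A_t])+\partial_yZ_t([y,B_t]),\tag{6}$$
$$T:=\operatorname{str}(\partial_xA_t\circ\operatorname{ad}x+\partial_yB_t\circ\operatorname{ad}y)=\frac12\frac{d}{ds}\Big|_{s=t}\big(L_{\mathfrak g}(sx)+L_{\mathfrak g}(sy)-L_{\mathfrak g}(sZ_t)\big).\tag{7}$$

By scaling, it suffices to check (6) at $t=1$. There the differential of $\exp$ at $Z$ sends each side of (6) to $e^xDe^y$, where $D$ is the corresponding side of (KV1). Equation (7) follows from (KV2), because $b(z)=1-z/2+z\psi'(z)$ and $\chi_{\mathfrak g}(Z_t)=\chi_{\mathfrak g}(x+y)$.

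## 3. Proof of Theorem A and Corollary B

Put $\mathfrak p_\pm=\mathfrak l\oplus\mathfrak n_\pm$ and $L_\pm=L_{\mathfrak n_\pm}\in\mathcal O(\mathfrak l)$. Let $\mathcal F=\mathcal O(\mathfrak l)$ if $\chi_{\mathfrak l}=0$, and let $\mathcal F=\mathcal O(\mathfrak l)^{\mathfrak l}$ otherwise.

### Step 1. Coordinates

Consider
$$\Phi_t:\mathfrak n_-\times\mathfrak p_+\to\mathfrak g,\qquad (x,y)\mapsto X=Z_t(x,y).$$
Its linear part is $x+y$. It is therefore an $\mathfrak l$-equivariant formal isomorphism over $k[t]$, and we may use either $(t,x,y)$ or $(t,X)$ as coordinates.

Let $h=h_t(X)$ be the $\mathfrak l$-component of $y$. Then $h_0$ is the linear projection onto $\mathfrak l$. The map $h_1$ is characterised by the unique factorisation
$$e^X=e^{x}\,e^{h_1(X)}\,e^{x'},\qquad x\in\mathfrak n_-,\ x'\in\mathfrak n_+.\tag{8}$$

By triangularity, positive powers of $\operatorname{ad}x$ have supertrace zero on $\mathfrak g$ and on $\mathfrak n_-$. Powers of $\operatorname{ad}y$ and of $\operatorname{ad}h$ have the same supertraces on $\mathfrak g$ and on $\mathfrak p_+$. In particular, $\chi_{\mathfrak g}(X)=\chi_{\mathfrak g}(y)=\chi_{\mathfrak g}(h)$.

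Let $\phi(z)=(1-e^{-z})/z$. Differentiating $e^{tX}=e^{tx}e^{ty}$ at fixed $t$ gives
$$\phi(t\operatorname{ad}X)\,dX=e^{-t\operatorname{ad}y}\big(\phi(t\operatorname{ad}x)\,dx+\phi(-t\operatorname{ad}y)\,dy\big).$$
Since $\log\phi(z)=\psi(z)-z/2$, we obtain
$$\log\operatorname{Ber}d\Phi_t=-L_{\mathfrak g}(tX)+(L_{\mathfrak l}+L_+)(th)-\tfrac t2\chi_-(h).\tag{9}$$

### Step 2. A flow that preserves $h$ and adjoint orbits

Let $p$ be the projection of $\mathfrak g$ onto $\mathfrak n_+$ along $\mathfrak p_-$. Put
$$C=A_t-B_t,\qquad c=B_t+pC=A_t-(1-p)C,$$
and let $C_0$ be the $\mathfrak l$-component of $C$. Define
$$u=(u_1,u_2)=\big([(1-p)C,x],\ [y,pC]\big).$$
We have $u_1\in\mathfrak n_-$ and $u_2\in\mathfrak n_+$. So $u$ is a vector field on $\mathfrak n_-\times\mathfrak p_+$. Let $\nabla=\partial_t+\partial_u$ in the coordinates $(t,x,y)$.

Note that $[x,A_t]+u_1=[x,c]$ and $[y,B_t]+u_2=[y,c]$. Using (6), then (5) for $Z_t$, and the fact that $u_2\in\mathfrak n_+$, we get
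$$\nabla X=[X,c],\qquad \nabla h=0.\tag{10}$$
Thus in the coordinates $(t,X)$ we have $\nabla=\partial_t+\partial_v$, where $v=[X,c]$.

Differentiate the identity $\partial_t\Phi_t+d\Phi_t(u)=v\circ\Phi_t$ in $(x,y)$, multiply by $(d\Phi_t)^{-1}$, and take the supertrace. This gives the change-of-variables rule
$$\operatorname{div}v=\operatorname{div}u+\nabla\log\operatorname{Ber}d\Phi_t.\tag{11}$$

### Step 3. The divergence of $u$

Consider the operators $M=\partial_xC\circ\operatorname{ad}x$ and $N=\partial_yC\circ\operatorname{ad}y$ on $\mathfrak g$. Here the differentials are taken on $\mathfrak g\times\mathfrak g$ and then evaluated on $\mathfrak n_-\times\mathfrak p_+$. By (5), $M+N=\operatorname{ad}C$. We have
$$\partial_xu_1=\operatorname{ad}((1-p)C)-\operatorname{ad}x\circ(1-p)\circ\partial_xC\quad\text{on }\mathfrak n_-,$$
$$\partial_yu_2=-\operatorname{ad}(pC)+\operatorname{ad}y\circ p\circ\partial_yC\quad\text{on }\mathfrak p_+.$$
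The operator $\operatorname{ad}x$ maps $\mathfrak p_-$ to $\mathfrak n_-$, and $\operatorname{ad}y$ maps $\mathfrak n_+$ to $\mathfrak p_+$. Cyclicity of the supertrace therefore gives
$$\begin{aligned}\operatorname{div}u&=\chi_-(C_0)-\operatorname{str}_{\mathfrak g}((1-p)M)+\operatorname{str}_{\mathfrak g}(pN)\\
&=\chi_-(C_0)+\operatorname{str}_{\mathfrak g}(p\operatorname{ad}C)-\operatorname{str}_{\mathfrak g}M.\end{aligned}$$

Only the $\mathbb Z$-degree 0 part of an operator contributes to its supertrace. So the first two terms add up to
$$\chi_-(C_0)+\chi_+(C_0)=\chi_{\mathfrak g}(C)-\chi_{\mathfrak l}(C_0).$$
Applying (5) to $B_t$ gives $\operatorname{str}_{\mathfrak g}M=T-\chi_{\mathfrak g}(B_t)$. Hence
$$\operatorname{div}u=\chi_{\mathfrak g}(A_t)-\chi_{\mathfrak l}(C_0)-T.\tag{12}$$

### Step 4. A conserved quantity

The function $L_{\mathfrak g}$ is $\mathfrak g$-invariant. By (10) and the triangularity noted in Step 1, equation (7) becomes
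$$T=\tfrac12\nabla\big(L_{\mathfrak g}(th)-L_{\mathfrak g}(tX)\big).\tag{13}$$
Define an invertible element of $\mathcal F$ by
$$W=J_{\mathfrak l}\exp\tfrac12(L_+-L_--\chi_-).$$
We have $L_{\mathfrak g}|_{\mathfrak l}=L_-+L_{\mathfrak l}+L_+$ and $\chi_{\mathfrak g}(c)=\chi_{\mathfrak g}(B_t)$. Combining (9), (11), (12) and (13) gives
$$\operatorname{div}v+\chi_{\mathfrak g}(c)=\chi_{\mathfrak g}(A_t+B_t)-\chi_{\mathfrak l}(C_0)-\nabla\log\frac{J_{\mathfrak g}(tX)}{W(th)}.\tag{14}$$

For $f\in\mathcal F$, put
$$G_t(X)=\frac{J_{\mathfrak g}(tX)}{W(th)}\,f(h).$$
Use Lemma 1(a), and then (14) together with $\nabla f(h)=0$:
$$\begin{aligned}\frac d{dt}\langle P,G_t\rangle&=\langle P,\nabla G_t-\partial_vG_t\rangle\\
&=\big\langle P,\nabla G_t+(\operatorname{div}v+\chi_{\mathfrak g}(c))G_t\big\rangle\\
&=\langle P,\chi_{\mathfrak g}(A_t+B_t)G_t\rangle-\langle P,\chi_{\mathfrak l}(C_0)G_t\rangle.\end{aligned}$$

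Both terms vanish.

* The form $\chi_{\mathfrak g}$ kills brackets and kills $x$. So $\chi_{\mathfrak g}(A_t+B_t)$ is a constant multiple of $\chi_{\mathfrak g}(y)=\chi_{\mathfrak g}(X)$, and Lemma 1(b) applies.
* The second term is zero if $\chi_{\mathfrak l}=0$. Otherwise $f$ is $\mathfrak l$-invariant, and hence so is $G_t$. As $C_0$ is $\mathfrak l$-equivariant, Lemma 1(c) applies.

The polynomial $t\mapsto\langle P,G_t\rangle$ is therefore constant. Compare $t=1$ with $t=0$, and replace $f$ by $Wf$. We obtain
$$\big\langle P,\ J_{\mathfrak g}\,(f\circ h_1)\big\rangle=\langle P_{\mathfrak l},Wf\rangle\qquad(f\in\mathcal F).\tag{15}$$

### Step 5. Comparison with the opposite grading

Without an invariant form, $\mathfrak n_+$ and $\mathfrak n_-$ need not be dual, so $W$ need not equal $J_{\mathfrak l}e^\rho$. We show that $P_{\mathfrak l}$ does not detect the difference. Let
$$I=\{g\in\mathcal F_{\mathrm{even}}:\ \langle P_{\mathfrak l},gf\rangle=0\text{ for all }f\in\mathcal F\}.$$
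This is an ideal of $\mathcal F_{\mathrm{even}}$.

Let $h_1^{\mathrm{op}}$ be the map $h_1$ for the opposite grading. Inverting (8) shows that $h_1^{\mathrm{op}}(-X)=-h_1(X)$. Apply (15) to the opposite grading, replacing $P$ and $f$ by their images under $X\mapsto-X$. Since $\psi$ is an even function, the left side is unchanged. The right side becomes $\langle P_{\mathfrak l},W'f\rangle$, where
$$W'=J_{\mathfrak l}\exp\tfrac12(L_--L_++\chi_+).$$
Thus $W-W'\in I$.

Write $W=QK$ and $W'=QK^{-1}$, where
$$Q=J_{\mathfrak l}\,e^{(\chi_+-\chi_-)/4},\qquad K=\exp\big(\tfrac12(L_+-L_-)-\tfrac14(\chi_++\chi_-)\big).$$
Then $W-W'=QK^{-1}(K+1)(K-1)$. The factor $QK^{-1}(K+1)$ has constant term 2, so it is a unit of $\mathcal F_{\mathrm{even}}$. Hence $K-1\in I$, and $W\equiv Q\pmod I$.

Next, Lemma 1(b) applied to $P$ and $F=f\circ h_0$ shows that $\chi_{\mathfrak g}|_{\mathfrak l}\in I$. The same lemma applied to $P_{\mathfrak l}\in S(\mathfrak l)^{\mathfrak l}$ shows that $\chi_{\mathfrak l}\in I$. So $\chi_++\chi_-\in I$, and
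$$Q\equiv Q\,e^{(\chi_++\chi_-)/4}=J_{\mathfrak l}e^\rho\pmod I.$$
Equation (15) now reads
$$\big\langle P,\ J_{\mathfrak g}\,(f\circ h_1)\big\rangle=\langle P_{\mathfrak l},J_{\mathfrak l}e^\rho f\rangle\qquad(f\in\mathcal F).\tag{16}$$

### Step 6. Conclusion

View $e^X$ as a formal function with values in $U(\mathfrak g)$. Then $\operatorname{Duf}_{\mathfrak g}P=\langle P,J_{\mathfrak g}(X)e^X\rangle$, and (8) gives $\kappa(e^X)=e^{h_1(X)}$.

For a homogeneous linear form $\tau$ on $U(\mathfrak l)$, put $f(H)=\tau(e^H)$. For this $f$, equation (16) says that $\tau$ takes the same value on both sides of (1).

If $\chi_{\mathfrak l}=0$, every $\tau$ is allowed, which proves (1). In general, $f$ is invariant whenever $\tau$ kills $[\mathfrak l,U(\mathfrak l)]$. This proves (1) modulo that subspace. ∎

### Proof of Corollary B

A character $\lambda$ of $\mathfrak l$ extends to an algebra map $U(\mathfrak l)\to k$ that kills $[\mathfrak l,U(\mathfrak l)]$. Theorem A gives
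$$\lambda(\kappa(\operatorname{Duf}_{\mathfrak g}P))=\langle P_{\mathfrak l},e^{\lambda+\rho}J_{\mathfrak l}\rangle.$$
For $\lambda=0$, the left side is the counit of $\operatorname{Duf}_{\mathfrak g}P$, which is $\langle P,J_{\mathfrak g}\rangle$. This proves (2).

If $\mathfrak l$ is nilpotent, then $J_{\mathfrak l}=1$ and the right side is $P(\lambda+\rho)$. This proves (3).

For a root grading, $\operatorname{Duf}_{\mathfrak g}P$ is $\mathfrak h$-invariant and so has $\mathbb Z$-degree 0. By the Poincaré–Birkhoff–Witt theorem it is congruent to $\kappa(\operatorname{Duf}_{\mathfrak g}P)$ modulo $U(\mathfrak g)\mathfrak n_+$. The last assertion follows. ∎

**A check with no invariant form.** Let $\mathfrak g$ be the semidirect product of $\mathfrak{sl}_2=\langle e,h,f\rangle$ with the Heisenberg algebra $[p,q]=z$, where $[e,q]=p$ and $[f,p]=q$. It is perfect and has non-zero centre, so it is not quadratic. Grade it by $\operatorname{ad}h$, so that $\rho(h)=3/2$. The element
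$$P=z(h^2+4ef)+2hpq+2eq^2-2fp^2$$
is invariant, and $P_{\mathfrak l}=zh^2$. Direct computation gives $\kappa(\operatorname{sym}P)=z(h^2+3h+1)$ and $J_{\mathfrak g}\cdot P=P+\frac54z$. Hence $\kappa(\operatorname{Duf}_{\mathfrak g}P)=z(h+\frac32)^2$, as (1) predicts.

## 4. Proof of Theorem C

This proof is independent of Sections 2 and 3, and divides only by 2 and 3. Write $\chi_a=\chi_{\mathfrak g^a}$.

### Step 1. Partial Casimir traces

For $a\in\Lambda$, choose a homogeneous basis $(x_i)_{i\in I_a}$ of $\mathfrak g^a$. Let $x^i\in\mathfrak g^{-a}$ be the dual basis, so that $(x_i,x^m)=\delta_{im}$. Put $\epsilon_i=\epsilon(x_i,x_i)$.

The basis $(x^i)$ of $\mathfrak g^{-a}$ has dual basis $(\epsilon_ix_i)$. An operator $D$ of $\Gamma$-degree 0 on $\mathfrak g^a$ has $\operatorname{str}D=\sum_i(x^i,Dx_i)$. Define
$$\Omega_a=\sum_{i\in I_a}\operatorname{ad}x^i\operatorname{ad}x_i,\qquad \Theta(a,b)=\operatorname{str}_{\mathfrak g^b}\Omega_a .$$
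These do not depend on the bases. In particular, $\Omega_{-a}=\sum_{i\in I_a}\epsilon_i\operatorname{ad}x_i\operatorname{ad}x^i$. Also
$$\sum_a\Theta(a,b)=\operatorname{str}_{\mathfrak g^b}\Omega_{\mathfrak g},\qquad\Theta(0,0)=\operatorname{str}_{\mathfrak l}\Omega_{\mathfrak l}.$$

By invariance of the form,
$$\Theta(a,b)=\sum_{i\in I_a,\ m\in I_b}([x^m,x^i],[x_i,x_m]).$$
Reversing both brackets multiplies a term by $\epsilon(x_m,x_i)\epsilon(x_i,x_m)=1$. So $\Theta$ is symmetric. Cyclicity of the $\epsilon$-trace, applied to $\operatorname{ad}x_i:\mathfrak g^b\to\mathfrak g^{a+b}$, gives a second symmetry. Together they read
$$\Theta(a,b)=\Theta(b,a)=\Theta(-a,a+b).\tag{17}$$

Put $h_a=-\sum_{i\in I_a}[x^i,x_i]\in\mathfrak l$. For $y\in\mathfrak l$ of $\Gamma$-degree 0,
$$(h_a,y)=\sum_i(x^i,[y,x_i])=\chi_a(y).$$
In other $\Gamma$-degrees both $(h_a,y)$ and $\chi_a(y)$ vanish. Since $h_{-a}=-h_a$, we have $\chi_{-a}=-\chi_a$. The Jacobi identity gives $\operatorname{ad}h_a=\Omega_{-a}-\Omega_a$. Hence
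$$(\chi_a,\chi_b)=\chi_b(h_a)=\Theta(-a,b)-\Theta(a,b).\tag{18}$$

### Step 2. A three-term identity

For $a=(j,n)$, put
$$q(a)=j^2-j+\tfrac16,\qquad f(a)=\begin{cases}\frac12-j,& j\ne0,\\[2pt] \frac12\operatorname{sgn}n,& j=0.\end{cases}$$
The function $q$ is even, $f$ is odd, and $\hat\rho=\frac12\sum_af(a)\chi_a$.

We need a form of the classical three-term relation for Bernoulli functions. If $a+b+c=0$, then
$$f(a)f(b)+f(b)f(c)+f(c)f(a)=-\tfrac12\big(q(a)+q(b)+q(c)\big)+\tfrac14\delta_{a,0}\delta_{b,0}.\tag{19}$$
To prove it, note that $f(a)^2=q(a)+\frac1{12}$ for $a\ne0$. There are three cases.

* Suppose $a,b,c$ are all non-zero. Then $f(a)+f(b)+f(c)=\pm\frac12$. Indeed, if no $j$-coordinate vanishes, the three add up to 1 or 2. If exactly one vanishes, the other two values of $f$ cancel. If all vanish, the three signs are not all equal. Squaring gives (19).
* Suppose exactly one of them is zero, say $c$. Then both sides equal $-q(a)-\frac1{12}$.
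* If all are zero, both sides vanish.

The identity holds in $E[1/6]$, and hence in $k$.

### Step 3. Summation

In the sums below $c=-a-b$, and only finitely many terms are non-zero. By (17), $\Theta(a,b)$ is unchanged under $(a,b,c)\mapsto(b,a,c)$ and under $(a,b,c)\mapsto(-a,-c,-b)$. Therefore the three products on the left of (19) have equal sums against $\Theta$. The same holds for $q(a)$, $q(b)$ and $q(c)$.

Using (18), the oddness of $f$, and (19), we get
$$\begin{aligned}(\hat\rho,\hat\rho)&=-\frac12\sum_{a,b}f(a)f(b)\,\Theta(a,b)\\
&=-\frac16\sum_{a,b}\big(f(a)f(b)+f(b)f(c)+f(c)f(a)\big)\Theta(a,b)\\
&=\frac14\sum_{a,b}q(b)\,\Theta(a,b)-\frac1{24}\Theta(0,0)\\
&=\frac14\sum_j\Big(\frac16-j(1-j)\Big)\operatorname{str}_{\mathfrak g(j)}\Omega_{\mathfrak g}-\frac1{24}\operatorname{str}_{\mathfrak l}\Omega_{\mathfrak l}.\end{aligned}$$
This is (4). ∎
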